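\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{times}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\herdisc}{herdisc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sdiff}{\mathbin{\triangle}}
\newcommand{\Linear}{{\textsf{Linear}}}
\newcommand{\TU}{{\textsf{TU}}}

\title{Submodular Maximization over Totally Unimodular Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

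\begin{document}

\maketitle

\begin{abstract}
Totally unimodular (\TU) systems are a classical family of integer programs over which linear objectives can be optimized exactly. For submodular objectives, constant-factor approximations are known for several particular \TU\ packing systems, such as bipartite matchings and interval constraints, by arguments tied to the system at hand. It remained open whether total unimodularity by itself guarantees a constant factor. The general bound, which comes from randomized rounding, is $O(\log m/\log\log m)$ for $m$ constraints.

We show that it does. Over every \TU\ packing system we obtain a $9.02$-approximation for monotone submodular functions and a $15.6$-approximation for non-negative ones. If all capacities are at least $B$, the monotone ratio is $\frac{e}{e-1}+O(B^{-1/3})$, whatever the number of constraints. For \TU\ systems with entries of both signs, we get a $1-1/e-\varepsilon$ fraction of the monotone optimum while violating each constraint by an additive $O(\varepsilon^{-2})$. The packing results are instances of a black-box reduction from submodular to linear objectives, whose loss is governed by the hereditary discrepancy $D$ of the constraint matrix. Behind the analysis is a fact that holds for every matrix and every norm: independent rounding can be turned into a rounding of error $O(D/\delta^2)$ by changing each coordinate with probability at most $\delta$.
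\end{abstract}

\section{Introduction}

A matrix is \emph{totally unimodular} (\TU) if all its square submatrices have determinant $0$, $1$ or $-1$. By a theorem of Hoffman and Kruskal~\cite{HK56}, a linear program with a \TU\ matrix and an integral right-hand side has integral vertices. This one fact accounts for the tractability of bipartite matching, network flow, interval packing and many other problems with linear objectives (see~\cite{Sch86}).

Many applications of these problems have objectives with diminishing returns, which are modeled by submodular functions.\footnote{A function $f\colon 2^E\to\bR$ is \emph{submodular} if $f(S\cup\{u\})-f(S)\geq f(T\cup\{u\})-f(T)$ whenever $S\subseteq T\subseteq E$ and $u\in E\setminus T$. It is \emph{monotone} if $f(S)\leq f(T)$ whenever $S\subseteq T$. All objectives in this paper are non-negative.} Exact optimization is then out of reach. Already for a monotone function and a cardinality constraint, polynomially many value queries cannot beat the ratio $e/(e-1)$~\cite{NW78}. The most general approach to approximation is to optimize the multilinear extension of the objective over a polytope and round the result. The first step is well understood, and needs little more than the ability to solve linear programs over the polytope~\cite{CCPV11,CVZ14,FNS11,BF24}. The second step needs more. Indeed, Bruggmann and Zenklusen~\cite{BZ19} showed that an exact linear optimization oracle for a down-closed family can leave the approximation ratio for submodular objectives as large as roughly $\sqrt n$, where $n$ is the number of elements. One therefore has to ask which reasons for the tractability of the linear problem survive the passage to submodular objectives.

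For matroids the answer is complete: the multilinear relaxation can be rounded without loss~\cite{CCPV11}. For total unimodularity, the answer is known only for particular systems. Constant ratios have been obtained for laminar constraints~\cite{CCPV11}, bipartite matchings~\cite{LSV10,BZ22}, and intervals and paths in trees~\cite{CVZ14,CQ23}. The arguments use an exchange property, the sparsity of the columns, or a good order in which to process the elements. The definition of a \TU\ matrix offers none of these directly.

For a general \TU\ packing system with $m$ rows, the best bound we know of comes from independent rounding~\cite{RT87}. The rounded set exceeds the capacities by a factor of $O(\log m/\log\log m)$, and integrality allows us to recover a feasible solution at the cost of this factor. Similarly, ratios close to $e/(e-1)$ are known once all capacities are at least logarithmic in $m$~\cite{AG12}. Independent rounding does overload some rows by this much, already for interval constraints, so a sharper tail bound cannot help.

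This leaves several basic questions which, to the best of our knowledge, were open. Does every \TU\ packing system admit a constant-factor approximation for submodular objectives? Does it at least have a constant correlation gap, or equivalently, a contention resolution scheme with constant balance? Do large constant capacities suffice to approach $e/(e-1)$? And what can be done when the matrix has negative entries? We answer the first three questions affirmatively, and the last one up to a constant additive violation of the constraints.

\subsection{Our Results}\label{sec:results}

We consider the problem of maximizing $f(S)$ over sets $S\subseteq E$ with $A\one_S\leq b$. The system is a \emph{packing system} if $A\geq 0$ and $b>0$, and it is a \emph{\TU\ system} if $A$ is \TU\ and $b$ is integral. An algorithm has ratio $\alpha\geq1$ if its expected value is at least $\OPT/\alpha$, where $\OPT$ is the optimal value. All algorithms below are randomized and run in polynomial time. Our main result is the following.

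\begin{theorem}\label{thm:packing}
Submodular maximization over a \TU\ packing system admits a $9.02$-approximation for monotone objectives and a $15.6$-approximation for general objectives. If all entries of $b$ are at least $B$, then for monotone objectives it admits the ratio $\frac{e}{e-1}+O(B^{-1/3})$.
\end{theorem}

The constant $e/(e-1)$ is best possible, since a cardinality constraint is a \TU\ packing system. When $A$ has entries of both signs, the multilinear relaxation has an unbounded integrality gap (see Appendix~\ref{app:limits}). The next theorem shows that a constant additive slack removes this gap. It covers covering constraints and equations too, since appending $-A$ to $A$ preserves total unimodularity.

\begin{theorem}\label{thm:general}
Consider a \TU\ system that has a feasible set, a monotone submodular objective, and $\varepsilon\in(0,1/2)$. One can find a set $S$ with $A\one_S\leq b+O(\varepsilon^{-2})\cdot\one$ and $\E[f(S)]\geq(1-1/e-\varepsilon)\cdot\OPT$. One can also find a set $S$ with $A\one_S\leq b+\one$ and $\E[f(S)]\geq\frac14(1-1/e-\varepsilon)\cdot\OPT$.
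\end{theorem}

Besides integrality, the only property of \TU\ matrices that we use is their low discrepancy. Writing $A_u$ for the column of element $u$, the \emph{hereditary discrepancy} of $A$ is
\[
  \herdisc(A)=\max_{W\subseteq E}\ \min_{\chi\in\{-1,1\}^W}\Big\|\sum_{u\in W}\chi_uA_u\Big\|_\infty\enspace.
\]
It is at most $1$ for a \TU\ matrix~\cite{GH62}. The following reduction applies to any packing system, once the rows are scaled so that $b=\one$. In its statement, $F$ is the multilinear extension of $f$.

\begin{theorem}\label{thm:reduction}
Let $A\geq0$ and $D>0$ satisfy $\herdisc(A)\leq D$, and let $P=\{y\in[0,1]^E\mid Ay\leq\one\}$. Let {\Linear} be an algorithm that, for every $w\geq0$, finds a feasible set of expected weight at least $\frac1\alpha\max_{y\in P}w\cdot y$. With a single call to {\Linear} one can:
\begin{compactenum}[(i)]
  \item obtain an $O(\alpha(1+D))$-approximation for every submodular objective;
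  \item round any $x\in P$ to a feasible set $S$ with $\E[f(S)]\geq\frac1\alpha(1-12D^{1/3})\cdot F(x)$.
\end{compactenum}
\end{theorem}

No rounding of the multilinear relaxation can have a sublinear dependence on $D$ in part~(i); see Appendix~\ref{app:limits}. Part~(ii) does not assume monotonicity, and so it can be combined with any algorithm for the relaxation, such as that of~\cite{BF24}.

The argument behind part~(ii) is of interest apart from submodularity. There are two standard ways to round a vector $x\in[0,1]^E$. Independent rounding has a simple distribution, but may have a large error. The rounding of Lov\'asz, Spencer and Vesztergombi~\cite{LSV86} has error at most $\herdisc(A)$, but says nothing about the joint distribution of the coordinates. We show that the two can be made to agree on almost every coordinate.

\begin{theorem}\label{thm:repair}
Let $A$ be a real matrix, $x\in[0,1]^E$ and $\delta\in(0,1]$. Let $R$ contain every $u\in E$ independently with probability $x_u$. There is a random set $X$, coupled with $R$, such that:
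\begin{compactitem}
  \item $\|A(\one_X-x)\|_\infty\leq131\,\delta^{-2}\cdot\herdisc(A)$ always holds.
  \item $\Pr[u\in X]=x_u$ and $\Pr[u\in R\sdiff X]\leq\delta\cdot x_u(1-x_u)$ for every $u\in E$.
\end{compactitem}
The same is true for any norm in place of $\|\cdot\|_\infty$, with $\herdisc$ defined through that norm.
\end{theorem}

Our analysis also settles the question about contention resolution.\footnote{A $(\beta,c)$-\emph{balanced contention resolution scheme}~\cite{CVZ14} for a relaxation $P$ gives, for each $x\in\beta P$, a randomized map $\pi$ from sets to feasible subsets of them. It must satisfy $\Pr[u\in\pi(R)\mid u\in R]\geq c$ when $R$ is the independent rounding of $x$. The scheme is \emph{monotone} if $\Pr[u\in\pi(Q)]$ does not increase as the set $Q\ni u$ grows.}

\begin{corollary}\label{cor:crs}
Every \TU\ packing system with capacities at least $B\geq1$ has a $(1,c)$-balanced contention resolution scheme with $c=\max\{1/4,\,1-8B^{-1/3}\}$.
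\end{corollary}

Finally, for unit capacities we can go beyond total unimodularity. A $0/1$ matrix is \emph{balanced} if it has no square submatrix of odd order with exactly two ones in each row and in each column. Every $0/1$ \TU\ matrix is balanced.

\begin{theorem}\label{thm:balanced}
If $A$ is balanced and $b=\one$, then submodular maximization admits a $25$-approximation for monotone objectives and a $36$-approximation for general objectives.
\end{theorem}

The table below compares our guarantees for packing systems with the previous ones. The middle column lists the best bounds we know for the whole class. For particular systems, such as matchings, the specialized algorithms cited above have better constants than ours.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Setting & Known Bound & Our Bound\\ \hline
\TU, monotone & $O(\log m/\log\log m)$ & $9.02$\\
\TU, general & $O(\log m/\log\log m)$ & $15.6$\\
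Balanced, monotone & $O(\log m/\log\log m)$ & $25$\\
Balanced, general & $O(\log m/\log\log m)$ & $36$\\
\TU, monotone: capacity sufficient for ratio $\frac{e}{e-1}+\varepsilon$ & $O(\varepsilon^{-2}\log m)$ & $O(\varepsilon^{-3})$\\
\hline
\end{tabular}
\end{center}

\noindent\textbf{Remark:} Our algorithms never compute a coloring, and do not need to know $D$. Theorem~\ref{thm:repair} and Corollary~\ref{cor:crs} are existence statements, and we do not claim that the scheme in the corollary is monotone. Nevertheless, our rounding can be combined with monotone schemes for further constraints, such as matroids and knapsacks (Appendix~\ref{app:additional}). We do not know whether our constants and exponents are optimal. In particular, the factor $\delta^{-2}$ in Theorem~\ref{thm:repair} might be improvable, though not below the order of $\delta^{-1}$.

\subsection{Further Related Work}

Other structural assumptions on a packing system are known to give ratios that do not depend on the number of rows. Examples are sparse columns~\cite{BKNS12,CVZ14}, elimination orders~\cite{CQ23}, and geometric set systems of low union complexity~\cite{EHR12}. Among \TU\ systems with entries of both signs, most is known about paths in a directed graph, which are studied under the name of submodular orienteering~\cite{CP05,RZ26}.

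Several works combine the benefits of discrepancy-based and randomized rounding. Bansal and Nagarajan~\cite{BN16} and Bansal~\cite{Ban19} obtain roundings with small error that also satisfy concentration bounds for linear functions. Dadush et al.~\cite{DNTT18} find, in any norm, partial colorings whose error is proportional to the hereditary discrepancy. Closest in form to Theorem~\ref{thm:repair} is the work on \emph{thinning}, in which a few points of a random sample are discarded in order to reduce its discrepancy~\cite{DFGR19,SV25}. In particular, Smirnov and Vershynin~\cite{SV25} show that a randomly signed sum of vectors $v_i$ can be kept within $\ell_\infty$-norm $T$ by discarding $\sum_i\|v_i\|_1/T$ terms in expectation. Their procedure is online and has a better dependence on the discarded fraction than ours. However, its guarantee depends on the $\ell_1$-norms of the columns, which are unbounded for \TU\ matrices.

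The connection between random signs and shattered sets goes back to the Sauer--Shelah lemma~\cite{Sau72,She72} and its strengthening by Pajor~\cite{Paj85}; see~\cite{MV03} for a far-reaching development. Results of this kind count coordinates. We need a guarantee for each coordinate separately, since the elements may differ arbitrarily in value.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and collects the known results that we use. Section~\ref{sec:algorithm} describes our rounding algorithm, and Section~\ref{sec:analysis} analyzes it and proves Theorems~\ref{thm:packing} to~\ref{thm:repair} and Corollary~\ref{cor:crs}. Balanced matrices and additional constraints are treated in Appendix~\ref{app:further}. Appendix~\ref{app:limits} contains the examples mentioned above, and Appendix~\ref{app:missing} derives the forms in which we use two known results.

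\section{Preliminaries}\label{sec:prelim}

\subsection{Problems and Standard Notation}

An instance consists of a ground set $E$ of size $n$, a matrix $A\in\bR^{m\times E}$, a vector $b\in\bR^m$ and a non-negative submodular function $f$, given by a value oracle. A set $S$ is \emph{feasible} if $A\one_S\leq b$. We let $P=\{y\in[0,1]^E\mid Ay\leq b\}$. In a packing system we delete every element that is not feasible on its own.

We write $S+u$ for $S\cup\{u\}$, $S-u$ for $S\setminus\{u\}$, and $f(u\mid S)$ for $f(S+u)-f(S)$. The coordinate-wise product of vectors is denoted by $\odot$, and $w(S)$ means $w\cdot\one_S$. For $x\in[0,1]^E$, let $\cR(x)$ be the distribution of a set that contains every $u$ independently with probability $x_u$. The \emph{multilinear extension} of $f$ is $F(x)=\E_{R\sim\cR(x)}[f(R)]$. The union of two independent samples from $\cR(q)$ has distribution $\cR(\hat q)$, where
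\[
  \hat q=2q-q\odot q\enspace.
\]

\subsection{The Functions \texorpdfstring{$\varphi_u$}{phi\_u}}

Order a set $Q\subseteq E$ uniformly at random, and let $Q_{<u}$ be the set of elements that precede $u$. Define
\[
  \varphi_u(Q)=\E\big[\max\{0,f(u\mid Q_{<u})\}\big]\qquad\forall u\in Q\enspace,
\]
and let $\varphi_u(Q)=0$ for $u\notin Q$. For monotone $f$, the vector $\varphi(Q)$ is the Shapley value~\cite{Sha53} of the restriction of $f$ to $Q$. We also let $\Phi(x)=\E_{R\sim\cR(x)}[\sum_u\varphi_u(R)]$.

\begin{property}\label{prop:decreasing}
If $u\in Q\subseteq Q'$, then $\varphi_u(Q)\geq\varphi_u(Q')$.
\end{property}

\begin{property}\label{prop:total}
For every $x\in[0,1]^E$ and $\gamma\in[0,1]$, we have $f(\varnothing)+\gamma\cdot\Phi(x)\geq\gamma\cdot F(x)$.
\end{property}

The first property follows from submodularity, since a uniform order of $Q'$ induces a uniform order of $Q$. For the second, the marginals $f(u\mid Q_{<u})$ add up to $f(Q)-f(\varnothing)$. Hence $\Phi(x)\geq F(x)-f(\varnothing)$, and it remains to use $f(\varnothing)\geq0$.

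\subsection{Known Lemmata}

\begin{lemma}[\cite{HK56,GH62}]\label{lem:tu}
If $A$ is \TU, then $\herdisc(A)\leq1$, and all vertices of $\{y\in[0,1]^E\mid Ay\leq b\}$ are integral for every integral $b$.
\end{lemma}

\begin{lemma}[Harris~\cite{Har60}]\label{lem:harris}
Let $R\sim\cR(x)$. Two non-increasing functions of $R$ have non-negative covariance. A non-increasing and a non-decreasing function of $R$ have non-positive covariance.
\end{lemma}

The next two lemmata are slight rephrasings of the cited results; Appendix~\ref{app:missing} supplies the details.

\begin{lemma}[\cite{CCPV11,FNS11}]\label{lem:greedy}
Let $P\subseteq[0,1]^E$ be a down-closed polytope that contains all unit vectors and over which linear functions can be optimized efficiently, and let $\OPT=\max\{f(S)\mid\one_S\in P\}$. For every constant $s>0$ and every $\varepsilon>0$, the following can be found in time polynomial in the input size and $1/\varepsilon$.
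\begin{compactenum}[(a)]
  \item For monotone $f$, a point $x\in P$ with $\E[F(x)]\geq(1-1/e-\varepsilon)\cdot\OPT$.
  \item For monotone $f$, a point $q\in[0,1]^E\cap(s+\varepsilon)P$ with $\E[F(\hat q)]\geq(1-e^{-2s}-\varepsilon)\cdot\OPT$.
  \item For general $f$ and $s\leq1/2$, a point $q\in[0,1]^E\cap(s+\varepsilon)P$ with $\E[F(\hat q)]\geq(2se^{-2s}-\varepsilon)\cdot\OPT$.
\end{compactenum}
\end{lemma}

\begin{lemma}[\cite{LSV86}]\label{lem:lsv}
In any norm, and for every $y\in[0,1]^E$, there is a random set $X$ with $\E[\one_X]=y$ that always satisfies $\|A(\one_X-y)\|\leq\herdisc(A)$.
\end{lemma}

\section{Algorithm}\label{sec:algorithm}

All our algorithmic results use the rounding procedure given as Algorithm~\ref{alg:round}. It takes a vector $q\in[0,1]^E$ and has access to a procedure {\Linear} associated with a polytope $P'$ and a value $\alpha\geq1$. Given $w\geq0$, this procedure returns a set $S$ with $\one_S\in P'$ and $\E[w(S)]\geq\frac1\alpha\max_{y\in P'}w\cdot y$. We have $P'=P$ everywhere except in the proof of Theorem~\ref{thm:general}. When $P'$ is integral, {\Linear} just finds an optimal vertex, and $\alpha=1$.

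\begin{algorithm}[ht]
\caption{\textsf{Round}$(q)$}\label{alg:round}
\DontPrintSemicolon
\tcp{Sampling Phase}
Draw $R\sim\cR(q)$, and order $R$ uniformly at random.\;
Let $w_u\gets\max\{0,f(u\mid R_{<u})\}$ for $u\in R$, and $w_u\gets0$ for $u\notin R$.\;
\BlankLine
\tcp{Selection Phase}
Let $S$ be the output of {\Linear} for the weights $w$.\;
\Return{$S^+=\{u\in S\mid w_u>0\}$}.
\end{algorithm}

In a packing system, $S^+$ is feasible because it is a subset of $S$. For other systems we consider only monotone objectives, and there we output $S$ itself, whose value is at least $f(S^+)$.

The ingredients of the algorithm are familiar. Marginals along an order give a linear lower bound on a submodular function~\cite{Edm70}, and this bound underlies the analysis of contention resolution schemes in~\cite{CVZ14}. Handing marginals to a linear algorithm as surrogate weights is a technique used for secretary problems by Ma et al.~\cite{MTW13}, and in black-box form by Feldman and Zenklusen~\cite{FZ15}. Our contribution is to show that the linear program solved by {\Linear} has a large value.

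The difficulty is that low discrepancy provides, for each set, \emph{one} good way to split it into two parts, whereas $R$ is random and has no reason to respect that split. We compare $R$ with an independent copy $R'$, as in the symmetrization argument of Vapnik and Chervonenkis~\cite{VC71}. We then find a random half $W$ of $R\sdiff R'$ whose good split happens to be exactly the split into $R$ and $R'$. On $W$, the two samples load every row almost equally. Averaging over $R'$ replaces its load by at most its expected load, in all rows at once, and so no union bound is needed.

\section{Analysis of Algorithm~\ref{alg:round}}\label{sec:analysis}

The analysis has three stages. The first reduces our task to finding a good fractional solution $y(R)$ that depends on the sample but not on its order. The second constructs such a solution which retains a constant fraction of the weight. The third raises this fraction to nearly $1$. Throughout, $D$ is an upper bound on $\herdisc(A)$ and $\|\cdot\|$ is the $\ell_\infty$-norm. The constructions in the second and third stages use only the norm axioms.

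\subsection{First Stage}

\begin{lemma}\label{lem:witness}
Let $R\sim\cR(q)$, and let $y(R)$ be a function of $R$ that always lies in $P'$. Then Algorithm~\ref{alg:round} satisfies
\[
  \E[f(S^+)]\geq f(\varnothing)+\frac1\alpha\cdot\E[\varphi(R)\cdot y(R)]\enspace.
\]
\end{lemma}
\begin{proof}
We have $S^+\subseteq R$. Adding the elements of $S^+$ in the order of $R$ and using submodularity,
\[
  f(S^+)-f(\varnothing)=\sum_{u\in S^+}f(u\mid S^+\cap R_{<u})\geq\sum_{u\in S^+}f(u\mid R_{<u})=w(S)\enspace.
\]
By the guarantee of {\Linear}, $\E[w(S)]\geq\frac1\alpha\E[w\cdot y(R)]$. Given $R$, the vector $y(R)$ is fixed and the expectation of $w$ is $\varphi(R)$.
\end{proof}

In the third stage we construct a vector $y(R)$ that is close to $1$ on $R$ on average. This would be useless if most of the expectation of $\varphi_u(R)$ came from a rare event. The next lemma shows that the random order prevents this.

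\begin{lemma}\label{lem:moment}
If $R\sim\cR(x)$ and $x_u>0$, then $\E[\varphi_u(R)^2\mid u\in R]\leq4\cdot\E[\varphi_u(R)\mid u\in R]^2$.
\end{lemma}
\begin{proof}
For $Q\subseteq E-u$, let $g(Q)=\max\{0,f(u\mid Q)\}$. This function is non-negative and non-increasing. Let $Z=R-u$, let $Z_s$ keep each element of $Z$ independently with probability $s$, and put $p(s)=\E[g(Z_s)]$. Generating the random order from independent uniform arrival times in $[0,1]$ shows that
\[
  \varphi_u(Z+u)=\int_0^1\E[g(Z_s)\mid Z]\,ds\enspace.
\]
Hence $\mu:=\E[\varphi_u(R)\mid u\in R]=\int_0^1p(s)\,ds$, and
\[
  \E[\varphi_u(R)^2\mid u\in R]=\int_0^1\!\!\int_0^1\E[g(Z_s)\,g(Z'_t)]\,ds\,dt\enspace,
\]
where $Z'_t$ is a second subsample of $Z$, with rate $t$, that is independent of $Z_s$ given $Z$.

Let $H$ be an independent, uniformly random subset of $E-u$. Since $g$ is non-negative and non-increasing, $g(Z_s)\,g(Z'_t)\leq g(Z_s\cap H)\,g(Z'_t\setminus H)$. Given $H$, the last two factors depend on disjoint sets of elements, and thus are independent. The conditional expectation of the first is non-increasing in $H$, and that of the second is non-decreasing. By Lemma~\ref{lem:harris},
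\[
  \E[g(Z_s)\,g(Z'_t)]\leq\E[g(Z_s\cap H)]\cdot\E[g(Z'_t\setminus H)]=p(s/2)\cdot p(t/2)\enspace.
\]
The lemma follows because $\int_0^1p(s/2)\,ds=2\int_0^{1/2}p(s)\,ds\leq2\mu$.
\end{proof}

\subsection{Second Stage}\label{sec:second}

We begin with a combinatorial lemma, which can be viewed as a bijective form of Pajor's lemma~\cite{Paj85} and is proved by the same kind of induction.

\begin{lemma}\label{lem:bijection}
Let $U$ be a finite set, and let $c(W)\subseteq W$ be given for every $W\subseteq U$. There is a bijection $\pi\colon2^U\to2^U$ such that $\pi(W)\cap W=c(W)$ for every $W\subseteq U$.
\end{lemma}
\begin{proof}
We use induction on $|U|$; the case $U=\varnothing$ is trivial. Pick $u\in U$. Apply the induction hypothesis on $U-u$ to the maps $W\mapsto c(W)$ and $W\mapsto c(W+u)-u$, and call the resulting bijections $\pi_0$ and $\pi_1$. For each $Q\subseteq U-u$, let $W_0=\pi_0^{-1}(Q)$ and $W_1=\pi_1^{-1}(Q)+u$. Define
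\[
  \big(\pi(W_0),\pi(W_1)\big)=
  \begin{cases}
    (Q,\;Q+u)&\text{if $u\in c(W_1)$}\enspace,\\
    (Q+u,\;Q)&\text{otherwise}\enspace.
  \end{cases}
\]
As $Q$ varies, every subset of $U$ occurs exactly once as an argument and exactly once as an image, so $\pi$ is a bijection. The sets $\pi(W)\cap W$ and $c(W)$ agree on $U-u$ by the choice of $\pi_0$ and $\pi_1$. They agree on $u$ for $W=W_0$ because $u\notin W_0$, and for $W=W_1$ by construction.
\end{proof}

A \emph{splitting rule} is a random map $c$ that assigns to every $W\subseteq E$ a subset $c(W)\subseteq W$. Let $R$ and $R'$ be drawn from $\cR(q)$, independently of each other and of $c$, and write
\[
  U=R\sdiff R'\enspace,\qquad I=R\cap R'\qquad\text{and}\qquad V=R\cup R'\enspace.
\]

\begin{lemma}\label{lem:ghost}
For every splitting rule $c$, there is a set $W\subseteq U$, determined by $(R,R',c)$, such that:
\begin{compactitem}
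  \item $c(W)\subseteq R\setminus R'$ and $W\setminus c(W)\subseteq R'\setminus R$.
  \item Given $(U,I,c)$, the set $W$ is a uniformly random subset of $U$.
\end{compactitem}
\end{lemma}
\begin{proof}
Condition on $(U,I,c)$. Each element of $U$ is equally likely to come from $R$ or from $R'$, independently of the others. Thus $R\setminus R'$ is a uniformly random subset of $U$. Let $\pi$ be the bijection of Lemma~\ref{lem:bijection} for $U$ and $c$, and let $W=\pi^{-1}(R\setminus R')$. Then $W$ is uniformly random as well, and $(R\setminus R')\cap W=c(W)$. The remaining elements of $W$ lie in $U\setminus R=R'\setminus R$.
\end{proof}

We apply the lemma to the following rule. For each subset of $E$, fix a coloring of it with discrepancy at most $D$. Then toss one fair coin to decide whether $c$ returns the positive side or the negative side of these colorings. With $W$ as in Lemma~\ref{lem:ghost}, define
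\[
  \chi=\one_{c(W)}-\one_{W\setminus c(W)}\enspace.
\]

\begin{observation}\label{obs:chi}
The vector $\chi$ has the following properties.
\begin{compactenum}[(a)]
  \item $\|A\chi\|\leq D$ always holds.
  \item $\chi_u=1$ implies $u\in R\setminus R'$, and $\chi_u=-1$ implies $u\in R'\setminus R$.
  \item Given $(U,I)$, for every $u\in U$, each of the events $\chi_u=1$ and $\chi_u=-1$ has probability $1/4$.
\end{compactenum}
\end{observation}
\begin{proof}
Part~(a) holds by the choice of the colorings, and part~(b) by Lemma~\ref{lem:ghost}. Given $(U,I)$, the set $W$ is uniform and independent of the coin. So $u\in W$ with probability $1/2$, and then its two signs are equally likely.
\end{proof}

\begin{proposition}\label{prop:constant}
Let $R\sim\cR(q)$. There is a function $y(R)\in[0,1]^E$ such that $\|A(y(R)-q)\|\leq D$ always holds and $\E[\varphi(R)\cdot y(R)]\geq\frac14\Phi(\hat q)$.
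\end{proposition}
\begin{proof}
Let $y(R)=\E[\one_{R'}+\chi\mid R]=q+\E[\chi\mid R]$. By Observation~\ref{obs:chi}(b), $\one_{R'}+\chi$ is a $0/1$ vector, so $y(R)\in[0,1]^E$. The bound on the norm follows from Observation~\ref{obs:chi}(a) and convexity.

Let $C=I\cup c(W)$. Then $C\subseteq R\subseteq V$ and $\one_C\leq\one_{R'}+\chi$. Given $(U,I)$, the set $V$ is fixed, and each of its elements belongs to $C$ with probability at least $1/4$. Therefore,
\[
  \E[\varphi(R)\cdot y(R)]
  \geq\E\Big[\sum_{u\in C}\varphi_u(R)\Big]
  \geq\E\Big[\sum_{u\in C}\varphi_u(V)\Big]
  \geq\frac14\cdot\E\Big[\sum_{u\in V}\varphi_u(V)\Big]
  =\frac14\Phi(\hat q)\enspace,
\]
where the second inequality holds by Property~\ref{prop:decreasing}.
\end{proof}

\begin{corollary}\label{cor:constant}
Consider a packing system with $b=\one$. If $q\in[0,1]^E\cap sP$, then Algorithm~\ref{alg:round} satisfies
\[
  \E[f(S^+)]\geq\frac{F(\hat q)}{4\alpha\cdot\max\{1,\,D+s\}}\enspace.
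\]
\end{corollary}
\begin{proof}
The vector of Proposition~\ref{prop:constant} satisfies $Ay(R)\leq(s+D)\one$. Thus, dividing it by $\max\{1,D+s\}$ gives a point of $P$. Now apply Lemma~\ref{lem:witness} and Property~\ref{prop:total}.
\end{proof}

\subsection{Third Stage}

We now fix $x\in[0,1]^E$ and let $R\sim\cR(x)$. Our aim is to move from $x$ almost all the way to $\one_R$ while changing $Ax$ only a little. Coordinates with $x_u\in\{0,1\}$ need not move, so until the end of the proof of Proposition~\ref{prop:boost} we assume $x\in(0,1)^E$. The second stage already lets us move halfway on average, on any subset of the coordinates.

\begin{lemma}\label{lem:half}
For every $T\subseteq E$ there is a function $t^T\colon2^T\to[0,1]^T$ such that:
\begin{compactenum}[(a)]
  \item $\big\|\sum_{u\in T}t^T_u(Q)\,(\one_Q(u)-x_u)A_u\big\|\leq D$ for every $Q\subseteq T$.
  \item $\E[t^T_u(R\cap T)\mid u\in R]=\E[t^T_u(R\cap T)\mid u\notin R]=1/2$ for every $u\in T$.
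\end{compactenum}
\end{lemma}
\begin{proof}
Deleting columns does not increase the hereditary discrepancy, so we may assume $T=E$. Take $\chi$ from Observation~\ref{obs:chi} with $q=x$, and let $z(Q)=\E[\chi\mid R=Q]$. Recall that $R'$ is independent of $R$. If $u\in Q$, then Observation~\ref{obs:chi}(b) gives $0\leq z_u(Q)\leq\Pr[u\notin R']=1-x_u$. If $u\notin Q$, it gives $-x_u\leq z_u(Q)\leq0$. Hence,
\[
  t^T_u(Q):=\frac{z_u(Q)}{\one_Q(u)-x_u}\in[0,1]\enspace,
\]
and part~(a) is the inequality $\|Az(Q)\|\leq D$. By Observation~\ref{obs:chi}(c), each of the events $\chi_u=1$ and $\chi_u=-1$ has probability $\frac14\Pr[u\in U]=\frac12x_u(1-x_u)$. Therefore $\E[z_u(R)\mid u\in R]=(1-x_u)/2$ and $\E[z_u(R)\mid u\notin R]=-x_u/2$, which is part~(b).
\end{proof}

The multiplier $2t^T_u$ has the right mean, but it fluctuates between $0$ and $2$. To reduce the fluctuation, we partition $E$ at random into $K$ parts, apply the lemma to each part, and average over the partition. From the point of view of $u$, the result is an average of $K$ uncorrelated terms, one for each part that $u$ might have joined. This average is close to $1$, but it must never exceed $1$, or else we would leave the unit cube. We therefore process the parts in order, and let each element keep track of what it would have received in the earlier parts. An element that would have received too much is excluded from its own part.

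Algorithm~\ref{alg:boost} makes this precise; it is used only in the analysis. It takes a set $Q$ and a labeling $\ell\colon E\to\{1,\dots,K\}$. Each element has two counters, one for the case $u\notin Q$ and one for the case $u\in Q$, so that its exclusion does not depend on whether it is in $Q$.

\begin{algorithm}[ht]
\caption{\textsf{Multipliers}$(Q,\ell)$}\label{alg:boost}
\DontPrintSemicolon
\tcp{Initialization}
Let $g_u,h^0_u,h^1_u\gets0$ for every $u\in E$.\;
\BlankLine
\tcp{Main Loop}
\For{$j=1$ \KwTo $K$}{
  Let $T_j\gets\{u\mid\ell(u)=j\text{ and }\max\{h^0_u,h^1_u\}\leq K/2-1\}$ and $Q_j\gets Q\cap T_j$.\;
  \lForEach{$u\in T_j$}{let $g_u\gets2\,t_u^{T_j}(Q_j)$.}
  \ForEach{$u$ with $\ell(u)>j$}{
    Increase $h^0_u$ by $t_u^{T_j+u}(Q_j)$, and increase $h^1_u$ by $t_u^{T_j+u}(Q_j+u)$.\;
  }
}
\Return{$g$}.
\end{algorithm}

\begin{proposition}\label{prop:boost}
For every integer $K\geq2$ there is a function $\theta\colon2^E\to[0,1]^E$ such that:
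\begin{compactenum}[(a)]
  \item $\|A(\theta(R)\odot(\one_R-x))\|\leq2KD$ always holds.
  \item $\E[(1-\theta_u(R))^2\mid\one_R(u)]\leq16/K$ for every $u\in E$.
  \item $\E[\theta_u(R)\mid\one_R(u)]$ does not depend on $\one_R(u)$, for every $u\in E$.
\end{compactenum}
\end{proposition}
\begin{proof}
Let $\theta(Q)$ be the expected output of Algorithm~\ref{alg:boost} when the labels are independent and uniform. For a fixed labeling, $A(g\odot(\one_Q-x))$ is a sum of $K$ vectors, one for each set $T_j$. Each has norm at most $2D$ by Lemma~\ref{lem:half}(a). Averaging over the labeling proves part~(a).

For the remaining claims, fix an element $u$ and the labels of all other elements. Let $\bar g(Q)$ be the average of $g_u$ over the $K$ choices of $\ell(u)$. Then $\theta_u(Q)$ is an average of such quantities. By convexity, it suffices to prove that $\bar g$ takes values in $[0,1]$ and satisfies (b) and~(c).

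Let $\hat T_1,\dots,\hat T_K$ be the sets produced by Algorithm~\ref{alg:boost} when $u$ is deleted from the ground set. For $\beta\in\{0,1\}$, define
\[
  \Delta^0_j=t_u^{\hat T_j+u}(Q\cap\hat T_j)\enspace,\qquad
  \Delta^1_j=t_u^{\hat T_j+u}\big((Q\cap\hat T_j)+u\big)\enspace,\qquad
  H^\beta_j=\sum_{i=1}^j\Delta^\beta_i\enspace.
\]
Let $J$ be the first index $j$ with $\max\{H^0_j,H^1_j\}>K/2-1$, and let $J=K$ if there is no such index. Note that $J\geq1$, and that all these quantities depend only on $Q-u$.

Suppose that $\ell(u)=j$. The element $u$ has no effect on the counters of other elements before round $j$. Hence $T_i=\hat T_i$ for $i<j$ and $T_j-u=\hat T_j$. At the start of round $j$, the counters of $u$ equal $H^0_{j-1}$ and $H^1_{j-1}$. As the sequences $H^0$ and $H^1$ are non-decreasing, $u\in T_j$ if and only if $j\leq J$. In that case $g_u=2\Delta^\beta_j$ with $\beta=\one_Q(u)$, and otherwise $g_u=0$. Consequently,
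\begin{equation}\label{eq:average}
  \bar g(Q)=\frac2K\cdot H^\beta_J\qquad\text{for }\beta=\one_Q(u)\enspace.
\end{equation}
Since $H^\beta_J\leq H^\beta_{J-1}+1\leq K/2$, we get $\bar g(Q)\in[0,1]$.

Now let $Q=R$. Let $\mathcal F_j$ describe which elements of $E-u$ with label at most $j$ belong to $R$. The set $\hat T_j$ is determined by $\mathcal F_{j-1}$, and given $\mathcal F_{j-1}$, its elements belong to $R$ independently with their original probabilities. Lemma~\ref{lem:half}(b) thus gives $\E[\Delta^\beta_j\mid\mathcal F_{j-1}]=1/2$ for both values of $\beta$. So $M^\beta_j=H^\beta_j-j/2$ is a martingale with increments in $[-1/2,1/2]$, and $J\leq K$ is a stopping time. It follows that
\[
  \E[M^\beta_J]=0\qquad\text{and}\qquad\E[(M^\beta_J)^2]\leq K/4\enspace.
\]
Conditioning on $\one_R(u)$ does not affect these variables. By~\eqref{eq:average}, $\E[\bar g(R)\mid\one_R(u)]=\E[J]/K$, which proves part~(c).

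It remains to bound the deficit $K/2-H^\beta_J$. If $J=K$, it equals $-M^\beta_J$. If $J<K$, then $H^\gamma_J>K/2-1$ for some $\gamma\in\{0,1\}$, and so the deficit is at most $1+H^\gamma_J-H^\beta_J=1+M^\gamma_J-M^\beta_J$. In both cases,
\[
  0\leq K/2-H^\beta_J\leq1+|M^0_J|+|M^1_J|\enspace.
\]
The right-hand side has $L_2$-norm at most $1+\sqrt K\leq2\sqrt K$. Multiplying by $2/K$ and using~\eqref{eq:average} proves part~(b).
\end{proof}

For a general $x\in[0,1]^E$, we apply the proposition to the fractional coordinates and set $\theta_u=1$ on the others. All three parts remain valid.

\begin{corollary}\label{cor:boost}
The vector $y(R)=x+\theta(R)\odot(\one_R-x)$ lies in $[0,1]^E$ and satisfies $\|A(y(R)-x)\|\leq2KD$ and $\E[\varphi(R)\cdot y(R)]\geq(1-8/\sqrt K)\cdot\Phi(x)$.
\end{corollary}
\begin{proof}
Each $y_u(R)$ lies between $x_u$ and $\one_R(u)$, and the norm bound is Proposition~\ref{prop:boost}(a). If $u\in R$, then $1-y_u(R)\leq1-\theta_u(R)$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:moment} and Proposition~\ref{prop:boost}(b),
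\[
  \E[\varphi_u(R)(1-y_u(R))\mid u\in R]\leq2\,\E[\varphi_u(R)\mid u\in R]\cdot\frac4{\sqrt K}\enspace.
\]
Multiply by $x_u$ and sum over all $u$ with $x_u>0$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
For part~(i), compute $q$ by Lemma~\ref{lem:greedy}(c) with $s=3/8$ and a small constant $\varepsilon$, and apply Corollary~\ref{cor:constant}.

Part~(ii) is trivial if $12D^{1/3}\geq1$. Otherwise, run Algorithm~\ref{alg:round} with $q=x$, and let $K=\lceil D^{-2/3}\rceil$, so that $144\leq K\leq2D^{-2/3}$. Dividing the vector of Corollary~\ref{cor:boost} by $1+2KD$ gives a point of $P$. By Lemma~\ref{lem:witness} and Property~\ref{prop:total},
\[
  \E[f(S^+)]\geq\frac{1-8/\sqrt K}{1+2KD}\cdot\frac{F(x)}\alpha
  \geq\Big(1-\frac8{\sqrt K}-2KD\Big)\cdot\frac{F(x)}\alpha
  \geq(1-12D^{1/3})\cdot\frac{F(x)}\alpha\enspace.\qedhere
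\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Divide every row by its capacity. By Lemma~\ref{lem:tu}, we can take $\alpha=1$ and $D=1/B\leq1$. For monotone $f$, combine Corollary~\ref{cor:constant} with Lemma~\ref{lem:greedy}(b) for $s=3/4$. For general $f$, use Lemma~\ref{lem:greedy}(c) with $s=3/8$ instead. As $\varepsilon$ tends to $0$, the resulting ratios tend to at most
\[
  \frac{4\cdot(1+3/4)}{1-e^{-3/2}}<9.02
  \qquad\text{and}\qquad
  \frac{4\cdot(1+3/8)}{(3/4)\cdot e^{-3/4}}<15.6\enspace,
\]
respectively. For the last claim we may assume $B\leq n$, since otherwise $E$ is feasible. If $B\geq24^3$, combine Lemma~\ref{lem:greedy}(a) for $\varepsilon=B^{-1/3}$ with Theorem~\ref{thm:reduction}(ii). For smaller $B$, the ratio $9.02$ already has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $P$ is integral, linear programming identifies the elements that belong to no feasible set, and we delete them. The down-closure of $P$ then satisfies the assumptions of Lemma~\ref{lem:greedy}, and by monotonicity it has the same optimum as $P$. Apply Lemma~\ref{lem:greedy}(a) to it, and find a point $x\in P$ that dominates the result. Then $\E[F(x)]\geq(1-1/e-\varepsilon/2)\cdot\OPT$.

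For a positive integer $L$, the polytope $P'=\{y\in[0,1]^E\mid Ay\leq b+L\cdot\one\}$ is integral by Lemma~\ref{lem:tu}. Run Algorithm~\ref{alg:round} with $q=x$ and an exact procedure {\Linear} for $P'$, and output $S$. We have $\one_S\in P'$ and $f(S)\geq f(S^+)$.

For the first claim, let $K=\lceil256/\varepsilon^2\rceil$ and $L=2K$. The vector of Corollary~\ref{cor:boost} lies in $P'$, so Lemma~\ref{lem:witness} and Property~\ref{prop:total} give $\E[f(S)\mid x]\geq(1-\varepsilon/2)F(x)$. For the second claim, let $L=1$. The vector of Proposition~\ref{prop:constant} lies in $P'$, so $\E[f(S)\mid x]\geq\frac14F(\hat x)\geq\frac14F(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
Let $D=\herdisc(A)$, $K=\lceil64/\delta^2\rceil$ and $y(R)=x+\theta(R)\odot(\one_R-x)$. Given $R$, obtain $X$ by applying Lemma~\ref{lem:lsv} to $y(R)$. Then $\|A(\one_X-x)\|\leq(2K+1)D\leq131\,\delta^{-2}D$. By Proposition~\ref{prop:boost}(c), $\E[\one_X]=\E[y(R)]=x$. Finally,
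\[
  \Pr[u\in R\sdiff X]
  =\E\big[(1-\theta_u(R))\cdot|\one_R(u)-x_u|\big]
  \leq\frac4{\sqrt K}\cdot2x_u(1-x_u)
  \leq\delta\cdot x_u(1-x_u)\enspace,
\]
where the first inequality holds by Proposition~\ref{prop:boost}(b). No step depends on the choice of the norm.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crs}]
Scale the rows so that $b=\one$ and $D=1/B$, and let $x\in P$. Suppose that $y(R)\in[0,1]^E$ satisfies $Ay(R)\leq\lambda\one$ for some $\lambda\geq1$. Then $y(R)\odot\one_R/\lambda$ lies in the integral polytope $P$, and so it is the expected indicator vector of a random feasible subset of $R$. This subset contains $u\in R$ with probability $y_u(R)/\lambda$.

First take $y(R)=x+t(R)\odot(\one_R-x)$, where $t$ is given by Lemma~\ref{lem:half} on the fractional coordinates. Then $\lambda=2$ is valid and $\E[y_u(R)\mid u\in R]\geq1/2$, so the balance is at least $1/4$. For $B\geq2$, take instead the vector of Corollary~\ref{cor:boost} with $K=\lceil B^{2/3}\rceil$. By Proposition~\ref{prop:boost}(b), the balance is at least $(1-4/\sqrt K)/(1+2K/B)$, which is at least $1-8B^{-1/3}$ whenever the latter is positive.
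\end{proof}

\appendix

\section{Results for Further Constraints}\label{app:further}

\subsection{Balanced Matrices}

In this section $A$ is balanced and $b=\one$. We identify each row with its support $h\subseteq E$. Clearly, submatrices of $A$ are balanced too. We need two theorems of Berge.

\begin{lemma}[{\cite{Ber72} and \cite[Chapter~5]{Ber89}}]\label{lem:berge}
If $A$ is balanced, then $P$ is integral. Moreover, for every $k\geq2$ the columns of $A$ can be partitioned into $k$ (possibly empty) classes such that every row $h$ meets $\min\{k,|h|\}$ of them.
\end{lemma}

These partitions need not split the rows evenly. However, the load of $R'$ on a row has a small exponential moment, so a much weaker guarantee suffices.

\begin{lemma}\label{lem:balanced_rule}
There is a splitting rule $c$ such that, for every $W\subseteq E$:
\begin{compactitem}
  \item $\Pr[u\in c(W)]\geq\rho$ for every $u\in W$, where $\rho=\prod_{i\geq1}(1-2^{-i})>0.2887$.
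  \item $|h\cap c(W)|\leq2^{j+1}-1$ for every row $h$, where $j=|h\cap(W\setminus c(W))|$.
\end{compactitem}
\end{lemma}
\begin{proof}
Let $W_0=W$. For $i=1,\dots,n$, partition $W_{i-1}$ into $2^i$ classes by applying Lemma~\ref{lem:berge} to the corresponding columns, and obtain $W_i$ by deleting a uniformly random class. Let $c(W)=W_n$. The first claim is immediate. If the second fails for a row $h$, then $j+1\leq n$ and $|h\cap W_{i-1}|\geq2^i$ for every $i\leq j+1$. So $h$ loses an element in each of the first $j+1$ steps, which contradicts the definition of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Let $q\in[0,1]^E\cap sP$. Apply Lemma~\ref{lem:ghost} to the rule above, and let $C=I\cup c(W)\subseteq R$. For a row $h$, with $j$ as in Lemma~\ref{lem:balanced_rule}, we have $|h\cap I|+j\leq|h\cap R'|$. Hence,
\[
  |h\cap C|\leq|h\cap I|+2^{j+1}-1\leq2^{|h\cap R'|+1}-1\enspace.
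\]
The set $R'$ is independent of $R$, and $\E[2^{|h\cap R'|}]=\prod_{u\in h}(1+q_u)\leq e^s$. Therefore $y(R)=\E[\one_C\mid R]$ lies in $(2e^s-1)P$. Given $(U,I)$, every element of $V$ belongs to $C$ with probability at least $\rho/2$. As in the proof of Proposition~\ref{prop:constant}, this yields $\E[\varphi(R)\cdot y(R)]\geq\frac\rho2\Phi(\hat q)$. Since $P$ is integral, Lemma~\ref{lem:witness} and Property~\ref{prop:total} give
\[
  \E[f(S^+)]\geq\frac{\rho}{2(2e^s-1)}\cdot F(\hat q)\enspace.
\]
Now use Lemma~\ref{lem:greedy}(b) with $s=0.425$, or Lemma~\ref{lem:greedy}(c) with $s=0.3$. As $\varepsilon$ tends to $0$, the ratios tend to
\[
  \frac{2(2e^{0.425}-1)}{\rho\,(1-e^{-0.85})}<25
  \qquad\text{and}\qquad
  \frac{2(2e^{0.3}-1)}{\rho\cdot0.6\,e^{-0.6}}<36\enspace.\qedhere
\]
\end{proof}

\subsection{Additional Constraints}\label{app:additional}

\begin{proposition}
In the setting of Theorem~\ref{thm:reduction}, suppose that the solution must also belong to a down-closed family. Suppose further that this family has a down-closed relaxation $P_0$ with a separation oracle and an efficient monotone $(\beta,c)$-balanced contention resolution scheme, where $\beta\in(0,1]$ is a constant. Then there is an $O(\alpha(1+D)/(\beta c))$-approximation.
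\end{proposition}
\begin{proof}
Delete the elements that are infeasible on their own, and compute $q$ by Lemma~\ref{lem:greedy}(c) for $P\cap P_0$, with $s=\beta/4$ and $\varepsilon=\beta/8$. Then $q\in P$, $\hat q\leq2q\in\beta P_0$ and $\E[F(\hat q)]=\Omega(\beta)\cdot\OPT$. Let $\pi$ be the scheme for $\hat q$. Run Algorithm~\ref{alg:round}, but set $w_u=0$ for $u\notin\pi(R)$ before calling {\Linear}. Then $S^+\subseteq\pi(R)$, so $S^+$ satisfies both constraints.

The proof of Lemma~\ref{lem:witness} applies with $\varphi_u(Q)$ replaced by $\psi_u(Q)=\varphi_u(Q)\cdot\Pr[u\in\pi(Q)]$. As $\pi$ is monotone, $\psi$ satisfies Property~\ref{prop:decreasing}. So the proof of Proposition~\ref{prop:constant} gives $\E[\psi(R)\cdot y(R)]\geq\frac14\sum_u\E[\psi_u(V)]$. Since $V\sim\cR(\hat q)$, Lemma~\ref{lem:harris}, applied conditionally on $u\in V$, shows that $\E[\psi_u(V)]\geq c\cdot\E[\varphi_u(V)]$. We conclude, as in Corollary~\ref{cor:constant}, that $\E[f(S^+)\mid q]\geq c\cdot F(\hat q)/(4\alpha(1+D))$.
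\end{proof}

In particular, using the schemes of~\cite{CVZ14}, we get a constant ratio for a \TU\ packing system together with a constant number of matroid and knapsack constraints.

\section{Limits of the Results}\label{app:limits}

\paragraph{The dependence on $D$.}
Let $E$ consist of $k$ disjoint groups of $k$ elements each, and let $f(S)$ be the number of groups that $S$ meets. Let $A$ have one row for each set that contains exactly one element of every group, and let $b=\one$. The feasible sets are the subsets of a single group, so $\OPT=1$. The polytope $P$ consists of the vectors $y\geq0$ whose maxima over the groups add up to at most $1$. It is integral, and $\herdisc(A)\leq k$ because each row has $k$ ones. However, $x=\one/k$ lies in $P$ and has $F(x)\geq(1-1/e)k$. Thus, with $\alpha=1$ and $D=k$, any rounding of the multilinear relaxation loses a factor of $\Omega(D)$. The matrix $A$ is the clique matrix of a complete multipartite graph, which is perfect. So the rounding guarantee behind Theorem~\ref{thm:balanced} does not extend from balanced to perfect matrices.

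\paragraph{Entries of both signs.}
View the $k$ groups above as the arc sets of $k$ internally disjoint directed paths between two fixed vertices. The constraints that describe a unit flow between these vertices form a \TU\ system whose feasible sets are the $k$ paths. Again $\OPT=1$, while $x=\one/k$ is a feasible flow with $F(x)\geq(1-1/e)k$. Hence, the violation in Theorem~\ref{thm:general} cannot be removed by a better rounding of the same relaxation.

\paragraph{The dependence on $\delta$.}
Let $A$ be a single row of $n=\lceil1/(2\delta^2)\rceil$ ones, so that $\herdisc(A)=1$, and let $x=\one/2$. By Khintchine's inequality, the expected distance of $|R|$ from $n/2$ is at least $\sqrt{n/8}$. If $X$ is as in the second item of Theorem~\ref{thm:repair}, then $\E[|R\sdiff X|]\leq\delta n/4$. So the error of $X$ must sometimes be at least $\sqrt{n/8}-\delta n/4\geq1/(8\delta)-\delta/4$.

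\section{Missing Proofs}\label{app:missing}

\subsection{Proof of Lemma~\ref{lem:greedy}}

Part~(a) is the guarantee of the continuous greedy algorithm~\cite{CCPV11}. For parts (b) and~(c), run the measured continuous greedy algorithm~\cite{FNS11} with stopping time $2s$ and a sufficiently small step size $\eta\leq\varepsilon/(s+\varepsilon)$. It starts with $p=0$ and performs $2s/\eta$ updates of the form $p\gets p+\eta\,(\one-p)\odot v^i$, where $v^i\in P$. It is shown in~\cite{FNS11} that the final point satisfies $\E[F(p)]\geq(1-e^{-2s}-\varepsilon)\cdot\OPT$ if $f$ is monotone, and $\E[F(p)]\geq(2se^{-2s}-\varepsilon)\cdot\OPT$ for general $f$ if $2s\leq1$. (In the monotone case, both algorithms are applied to $f-f(\varnothing)$.)

Let $q_u=1-\sqrt{1-p_u}$, so that $\hat q=p$. The update rule gives $1-p_u=\prod_i(1-\eta v^i_u)$, and thus,
\[
  q_u\leq-\frac12\ln(1-p_u)=-\frac12\sum_i\ln(1-\eta v^i_u)\leq\frac{\eta}{2(1-\eta)}\sum_iv^i_u\enspace.
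\]
Hence $q$ is dominated by $s/(1-\eta)\leq s+\varepsilon$ times the average of the points $v^i$. Since $P$ is convex and down-closed, $q\in(s+\varepsilon)P$. \qed

\subsection{Proof of Lemma~\ref{lem:lsv}}

We follow the argument of~\cite{LSV86}, with random signs added to preserve the marginals. Suppose first that all coordinates of $y$ are multiples of $2^{-k}$. For $j=k,k-1,\dots,1$, let $W$ be the set of coordinates that are currently odd multiples of $2^{-j}$. Choose a coloring $\chi$ of $W$ with $\|A\chi\|\leq\herdisc(A)$, and add $2^{-j}\chi$ or $-2^{-j}\chi$ to the current vector, with equal probability. This step preserves the expectation, keeps the vector in $[0,1]^E$, and makes all coordinates multiples of $2^{-(j-1)}$. The final vector is therefore the indicator of a set $X$ with $\E[\one_X]=y$, and its error is at most $\sum_j2^{-j}\herdisc(A)\leq\herdisc(A)$.

For a general $y$, take a sequence of dyadic vectors in $[0,1]^E$ that converges to $y$. The corresponding distributions on the finite set $2^E$ have a convergent subsequence, and its limit has both required properties. \qed

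\end{document}
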